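\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\sn}{\sigma_{\mathrm{n}}^{2}}
\newcommand{\sir}{\mathrm{sir}}
\newcommand{\bIO}{\beta_{\mathrm{IO}}}
\newcommand{\bSC}{\beta_{\mathrm{BP}}^{(\mathrm{SC})}}
\newcommand{\vmin}{v_{\mathrm{min}}}
\newcommand{\vmax}{v_{\mathrm{max}}}
\newcommand{\vr}{v_{\mathrm{r}}}
\newcommand{\sr}{s_{\mathrm{r}}}

\begin{document}
\title{A Short Proof of Threshold Saturation for Spatially-Coupled
Sparsely-Spread CDMA Systems via a Running Minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takeuchi, Tanaka, and Kawabata showed that spatial coupling raises the
belief-propagation (BP) threshold of sparsely-spread code-division
multiple-access (CDMA) systems at least to the threshold of
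individually-optimal (IO) detection. This paper gives a short, self-contained
proof of their theorem. The running minimum of one density-evolution (DE)
iterate and the moving average of that minimum partition the same interval.
A comparison of the two associated Riemann sums shows that the total
mean-squared error falls by an amount of the order of the coupling width in
every iteration, until all positions are nearly as good as the IO solution.
No auxiliary coupled system, coupled potential, Taylor expansion, or continuum
equation is needed. The proof applies to general monotone scalar recursions and
gives explicit bounds on the coupling width and the number of iterations.
\end{abstract}

\begin{IEEEkeywords}
Code-division multiple-access (CDMA) systems, spatial coupling, threshold
saturation, belief propagation, density evolution, running minimum.
\end{IEEEkeywords}

\section{Introduction}
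\IEEEPARstart{M}{ultiuser} detection for large randomly-spread code-division
multiple-access (CDMA) systems is described by a free energy in one variable,
the signal-to-interference ratio (SIR). According to the replica
analysis~\cite{Tanaka02}, the individually-optimal (IO) receiver attains the
global minimizer of this function. Receivers based on belief propagation
(BP)~\cite{Kabashima03,Montanari06} are far less complex, but they stop at the
stationary point with the smallest SIR. Hence BP can fail to reach the largest
stationary point at system loads well below the load $\bIO$ at which the IO
receiver loses it.

Kudekar et al.~\cite{Kudekar11} proved that spatial coupling closes the
analogous gap for low-density parity-check codes on the erasure channel. The
idea was brought to CDMA by Takeuchi et al.~\cite{Takeuchi12} and,
independently, by Schlegel and Truhachev~\cite{Schlegel13}. The main theorem of
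the former work~\cite[Theorem~4]{Takeuchi12} states that the BP threshold $\bSC$
of the spatially-coupled (SC) system satisfies $\bIO\leq\bSC$ at every noise
level. Three limits are taken in this statement. The chain length $L$ and the
coupling width $W$ first grow with $\gamma=W/L$ fixed, then the number $i$ of
iterations grows, and finally $\gamma\to0$. The argument in~\cite{Takeuchi12}
passes from the density-evolution (DE) equations to integral equations and then
to a partial differential equation, whose stationary solutions are analyzed.

Several other routes to threshold saturation are known. Donoho et
al.~\cite{Donoho13} perturbed a free-energy functional on the continuum.
Kudekar et al.~\cite{Kudekar15} treated general monotone scalar systems by
constructing continuum traveling waves and comparing them with the discrete
system. To our knowledge, the simplest existing proof is that of Yedla et
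al.~\cite{Yedla12,Yedla14}. It dominates the chain by a modified one-sided system
with a monotone fixed-point, introduces a potential for the coupled system,
computes the change of this potential under a shift, and estimates the same
change by a Taylor expansion and a bound on the Hessian. That proof concerns the
limit $i\to\infty$ for fixed $L$ and $W$. The order of limits above also requires
an iteration count that stays bounded as $W=\gamma L\to\infty$. More recently,
Kasai~\cite{Kasai26} combined an exact identity for monotone continuum profiles
with a capped auxiliary iteration and a passage to the lattice, in order to
treat vector recursions in several spatial dimensions.

The purpose of this paper is to derive the theorem from a single elementary
inequality, Lemma~\ref{lemma_key}, which concerns one iteration of the original
discrete system. Scan the current profile from left to right and keep its running
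minimum. This sequence is monotone by construction, and wherever it drops it
coincides with the profile, so the DE equations hold for it exactly at those
positions. Summing the DE equations against the drops produces two Riemann sums,
whose difference bounds the excess free energy of the worst position. The error
terms telescope. This one calculation replaces the one-sided system, the coupled
potential, the shift, and the Hessian bound, and it supplies the iteration count
as well.

Some ingredients are taken from earlier work. Moving the averaging operator from
one factor of a sum to the other, so that only the uncoupled potential remains,
underlies the shift argument in~\cite{Yedla12,Yedla14} and the spatial integration
in~\cite{Kudekar15}. The closest formulation that we know is the continuum
identity~\cite[Lemma~3.1]{Kasai26}. The $O(1/W)$ bound on the increments of an
averaged profile is used in~\cite{Kudekar11,Yedla12}. A propagation speed
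proportional to $W$ times the potential gap was established in~\cite{Kudekar15};
see also~\cite{Aref13}. Our contribution is the use of the running minimum to
carry out the calculation directly on a non-monotone, non-stationary, discrete
profile. None of these earlier results is invoked in the proof.

Section~\ref{sec_model} recalls the DE equations and the free energy.
Section~\ref{sec_main} defines the two thresholds, states the theorem, and reduces
it to a statement on general coupled recursions. That statement is proved in
Section~\ref{sec_general}, which can be read on its own.
Section~\ref{sec_conclusion} closes the paper, and the Appendix rules out ties in
the free energy below $\bIO$.

\subsection{Notation}
Throughout, $L$ and $W$ are integers with $1\leq W<L$, and
$\mathcal{L}=\{0,\ldots,L-1\}$. We write $(l)_{L}\in\mathcal{L}$ for the residue of
$l$ modulo $L$. For a sequence $\{a_{l}\}$, the \emph{drop} at position~$l$ is
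$\delta a_{l}=a_{l-1}-a_{l}$.

\section{System Model} \label{sec_model}
\subsection{Density-Evolution Equations}
Let $\xi(s)$ and $C(s)$ be the minimum mean-squared error (MSE) and the mutual
information in nats for an equiprobable input $\pm1$ on the real Gaussian channel
with signal-to-noise ratio $s\geq0$. The function $\xi$ is continuous, positive, and
decreasing, with $\xi(0)=1$. We use two standard formulas~\cite{Guo05}: for $s>0$,
\begin{equation} \label{IMMSE}
C'(s)=\frac{\xi(s)}{2}, \qquad
\xi(s)=\int_{-\infty}^{\infty}\frac{1-\tanh y}{\sqrt{2\pi s}}\,
e^{-(y-s)^{2}/(2s)}dy.
\end{equation}

The SC system of~\cite{Takeuchi12} has $L$ positions on a circle and noise variance
$\sn>0$. The system load is $\beta_{l}=\beta_{\mathrm{init}}$ for $0\leq l<W$ and
$\beta_{l}=\beta>0$ for $W\leq l<L$. Its DE equations are
\begin{equation} \label{DE_CDMA}
\sir_{l}^{(i)}=\frac{1}{W+1}\sum_{w=0}^{W}\frac{1}{\sigma_{(l+w)_{L}}^{2}(i)},
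\qquad
\sigma_{l}^{2}(i)=\sn+\frac{\beta_{l}}{W+1}\sum_{w=0}^{W}
\xi\bigl(\sir_{(l-w)_{L}}^{(i-1)}\bigr),
\end{equation}
for $l\in\mathcal{L}$ and $i\geq1$, with $\sir_{l}^{(0)}=0$.

\subsection{Free Energy}
The free energy of the uncoupled system~\cite{Tanaka02} is
\begin{equation}
F_{\beta}(s)=\beta C(s)+\frac{1}{2}\left[\sn s-\ln(\sn s)-1\right], \qquad s>0.
\end{equation}
By (\ref{IMMSE}),
\begin{equation} \label{F_deriv}
2F_{\beta}'(s)=\sn+\beta\xi(s)-\frac{1}{s}.
\end{equation}
Thus the stationary points of $F_{\beta}$ are the fixed-points of the uncoupled DE
equation. They lie in $[1/(\sn+\beta),1/\sn]$, and we denote the largest by
$\sr=\sr(\beta)$.

As in~\cite{Takeuchi12}, both thresholds are defined through (\ref{DE_CDMA}) and
$F_{\beta}$. The derivation of (\ref{DE_CDMA}) from the BP receiver and the replica
interpretation of $F_{\beta}$ explain the meaning of the thresholds, but they play
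no part in the proof.

\section{Main Results} \label{sec_main}
The next two definitions are those of~\cite[Definitions~1 and~2]{Takeuchi12}. We
write upper limits, so that the existence of the inner limits is not presupposed.

\begin{definition}[BP Threshold]
Among the fixed-points of (\ref{DE_CDMA}), let $\{\sir_{l}^{(\mathrm{opt})}\}$ be one
whose SIR at the middle of the chain is largest. The threshold $\bSC$ is the
supremum of all $\beta_{\mathrm{th}}$ for which every
$\beta\in(0,\beta_{\mathrm{th}})$ satisfies
\begin{equation} \label{BP_condition}
\lim_{\gamma\to0}\limsup_{i\to\infty}\limsup_{W=\gamma L\to\infty}
\frac{1}{L}\sum_{l\in\mathcal{L}}
\bigl|\sir_{l}^{(i)}-\sir_{l}^{(\mathrm{opt})}\bigr|=0.
\end{equation}
\end{definition}

\begin{definition}[IO Threshold] \label{def_IO}
The threshold $\bIO$ is the supremum of all $\beta_{\mathrm{th}}$ for which
$\sr(\beta)$ is a global minimizer of $F_{\beta}$ whenever
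$\beta\in(0,\beta_{\mathrm{th}})$.
\end{definition}

The first assertion below is \cite[Theorem~4]{Takeuchi12}. The second is a
finite-size bound that comes with our proof.

\begin{theorem} \label{theorem_main}
Let $\beta_{\mathrm{init}}=0$. For every $\sn>0$,
\begin{equation}
\bIO\leq\bSC.
\end{equation}
Moreover, let $\beta<\bIO$ and $\epsilon\in(0,\sr)$. Then
$\sir_{l}^{(i)}>\sr-\epsilon$ at all positions as soon as
\begin{equation} \label{finite_CDMA}
\frac{\beta}{2\sn(W+1)}\left(1+\frac{L}{i}\right)
<\min_{0<s\leq\sr-\epsilon}F_{\beta}(s)-F_{\beta}(\sr),
\end{equation}
and the right-hand side of (\ref{finite_CDMA}) is positive.
\end{theorem}
\begin{IEEEproof}
Fix $\beta<\bIO$. Then $F_{\beta}(s)>F_{\beta}(\sr)$ for all $s\in(0,\sr)$. The weak
inequality is Definition~\ref{def_IO}, and strictness is checked in the Appendix.
Since $F_{\beta}(s)\to\infty$ as $s\to0$, the right-hand side of
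(\ref{finite_CDMA}) is positive.

We apply Theorem~\ref{theorem_general} of the next section with
\begin{equation*}
\vmin=0,\quad \vmax=\frac{1}{\sn},\quad \psi(v)=-\xi(v),\quad
\varphi(u)=\frac{1}{\sn-u}.
\end{equation*}
Put $v_{l}(i)=\sir_{l}^{(i)}$ and $u_{l}(i)=\sn-\sigma_{l}^{2}(i)$. An index $l+w$ in
(\ref{DE_CDMA}) that wraps around the circle lands on a position with zero load,
so (\ref{DE_CDMA}) becomes (\ref{DE_v}) and (\ref{DE_u}). We have $\vr=\sr$,
$R_{v}=1/\sn$, and $R_{\psi}\leq1$. Since $\varphi^{-1}(v)=\sn-1/v$, (\ref{F_deriv})
shows that the potential~(\ref{potential}) is $2F_{\beta}$ up to a constant. The
first part of Theorem~\ref{theorem_general} now gives the finite-size bound, and
the second part gives (\ref{BP_condition}). As $\beta<\bIO$ was arbitrary,
$\bIO\leq\bSC$.
\end{IEEEproof}

\section{General Study on Spatial Coupling} \label{sec_general}
\subsection{Coupled Recursion}
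Let $\beta>0$ and $\vmin<\vmax$. Suppose that $\psi:[\vmin,\vmax]\to(-\infty,0]$ is
continuous and non-decreasing, and that
$\varphi:[\beta\psi(\vmin),0]\to[\vmin,\vmax]$ is continuous and strictly
increasing, with $\varphi(0)=\vmax$. Write $\mathcal{D}$ for the image of $\varphi$,
and set $R_{v}=\vmax-\vmin$ and $R_{\psi}=\psi(\vmax)-\psi(\vmin)$. Starting from
$v_{l}(0)=\vmin$, consider
\begin{align}
v_{l}(i)&=\frac{1}{W+1}\sum_{w=0}^{W}\varphi(u_{l+w}(i)), && l\in\mathcal{L},
\label{DE_v}\\
u_{l}(i)&=\frac{\beta}{W+1}\sum_{w=0}^{W}\psi(v_{l-w}(i-1)), && W\leq l<L,
\label{DE_u}
\end{align}
with $u_{l}(i)=0$ for all other integers $l$. This is the framework
of~\cite[Section~V]{Takeuchi12}, without its differentiability assumptions.

The update preserves componentwise order, and the initial state is the smallest
possible one. By induction, $v_{l}(i)$ and $u_{l}(i)$ are non-decreasing in $i$,
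and $v_{l}(i)\leq\hat{v}_{l}$ for every fixed-point $\{\hat{v}_{l}\}$ of (\ref{DE_v})
and (\ref{DE_u}).

For the uncoupled system, let $\vr$ be the largest solution of
$v=\varphi(\beta\psi(v))$, and define the potential
\begin{equation} \label{potential}
U(v)=\int\left\{\varphi^{-1}(v)-\beta\psi(v)\right\}dv, \qquad v\in\mathcal{D}.
\end{equation}

\begin{theorem} \label{theorem_general}
Suppose that $U(v)>U(\vr)$ for all $v\in\mathcal{D}$ with $v<\vr$. For $\epsilon>0$,
let $G_{\epsilon}>0$ be the minimum of $U(v)-U(\vr)$ over
$\{v\in\mathcal{D}:v\leq\vr-\epsilon\}$, with $G_{\epsilon}=\infty$ if this set is
empty.
\begin{enumerate}
\item We have $v_{l}(i)>\vr-\epsilon$ for all $l\in\mathcal{L}$ whenever
\begin{equation} \label{condition}
\frac{\beta R_{v}R_{\psi}}{W+1}\left(1+\frac{L}{i}\right)<G_{\epsilon}.
\end{equation}
\item For any choice of a fixed-point $\{\hat{v}_{l}\}$ for each $(L,W)$,
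\begin{equation} \label{limit}
\lim_{\gamma\to0}\limsup_{i\to\infty}\limsup_{W=\gamma L\to\infty}
\frac{1}{L}\sum_{l\in\mathcal{L}}|v_{l}(i)-\hat{v}_{l}|=0.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Running Minimum}
We track the worst value $q_{i}$ and the total $M_{i}$, defined by
\begin{equation*}
q_{i}=\min_{l\in\mathcal{L}}\varphi(u_{l}(i)), \qquad
M_{i}=\sum_{l\in\mathcal{L}}\psi(v_{l}(i)).
\end{equation*}
For CDMA, $-M_{i}$ is the MSE summed over the chain. The following lemma says that
$M_{i}$ grows by order $W$ in any iteration in which the worst value has an excess
of potential.

\begin{lemma} \label{lemma_key}
For all $i\geq1$ and $c\in[q_{i},\vmax]$,
\begin{equation} \label{key}
U(q_{i})-U(c)\leq\frac{\beta R_{v}}{W+1}\left(R_{\psi}+M_{i}-M_{i-1}\right).
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $l\geq-1$, define a running minimum and its moving average by
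\begin{equation*}
a_{l}=\min\{c,\varphi(u_{0}(i)),\ldots,\varphi(u_{l}(i))\}, \qquad
b_{l}=\frac{1}{W+1}\sum_{w=0}^{W}a_{l+w},
\end{equation*}
where $a_{-1}=c$. Since $\varphi(u_{l}(i))=\vmax$ outside $W\leq l<L$, we have
$a_{l}=c$ for $l<W$ and $a_{l}=q_{i}$ for $l\geq L-1$. Hence both sequences descend
from $c$ at $l=-1$ to $q_{i}$ at $l=L-1$, and each is a partition of $[q_{i},c]$.
For $l\in\mathcal{L}$ they satisfy
\begin{equation} \label{facts}
b_{l}\leq v_{l}(i), \qquad
0\leq\delta b_{l}=\frac{1}{W+1}\sum_{w=0}^{W}\delta a_{l+w}\leq\frac{R_{v}}{W+1}.
\end{equation}

If $\delta a_{l}>0$, then a new minimum is attained at $l$, so $W\leq l<L$ and
$\varphi^{-1}(a_{l})=u_{l}(i)$. The lower Riemann sum of $\varphi^{-1}$ on the first
partition therefore gives
\begin{equation} \label{lower_sum}
\int_{q_{i}}^{c}\varphi^{-1}(v)dv
\geq\sum_{l=W}^{L-1}u_{l}(i)\,\delta a_{l}
=\beta\sum_{l\in\mathcal{L}}\psi(v_{l}(i-1))\,\delta b_{l}.
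\end{equation}
The equality follows by inserting (\ref{DE_u}) and collecting the coefficient of
each $\psi(v_{l}(i-1))$. The upper Riemann sum of $\psi$ on the second partition
gives
\begin{equation} \label{upper_sum}
\int_{q_{i}}^{c}\psi(v)dv\leq\sum_{l\in\mathcal{L}}\psi(b_{l-1})\,\delta b_{l}.
\end{equation}
Subtract (\ref{lower_sum}) from $\beta$ times (\ref{upper_sum}), and add the
non-negative terms $\beta[\psi(v_{l}(i))-\psi(b_{l})]\delta b_{l}$ on the right. This
yields
\begin{equation*}
U(q_{i})-U(c)\leq\beta\sum_{l\in\mathcal{L}}\Bigl\{
\bigl[\psi(b_{l-1})-\psi(b_{l})\bigr]
+\bigl[\psi(v_{l}(i))-\psi(v_{l}(i-1))\bigr]\Bigr\}\delta b_{l}.
\end{equation*}
Both brackets are non-negative, so $\delta b_{l}$ may be replaced by its upper
bound in (\ref{facts}). The first brackets sum to
$\psi(c)-\psi(q_{i})\leq R_{\psi}$, and the second to $M_{i}-M_{i-1}$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{theorem_general}}
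\begin{IEEEproof}[Proof of Part 1]
Since $v_{l}(i)\geq q_{i}$, it suffices to show that $q_{i}>\vr-\epsilon$. Otherwise
$q_{1}\leq\cdots\leq q_{i}\leq\vr-\epsilon$. Summing (\ref{key}) with $c=\vr$ over
the first $i$ iterations, we obtain
\begin{equation*}
iG_{\epsilon}\leq\frac{\beta R_{v}}{W+1}\left(iR_{\psi}+M_{i}-M_{0}\right)
\leq\frac{\beta R_{v}R_{\psi}}{W+1}(i+L),
\end{equation*}
which contradicts (\ref{condition}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Part 2]
Let $\bar{v}_{0}=\vmax$ and $\bar{v}_{k+1}=\varphi(\beta\psi(\bar{v}_{k}))$. By
monotonicity and continuity, $\bar{v}_{k}$ decreases to $\vr$. One update at a
position $W\leq l<L-W$ involves no boundary value and reads only the positions
within distance $W$ of $l$. Induction on $k$ thus gives
$\hat{v}_{l}\leq\bar{v}_{k}$ for $kW\leq l<L-kW$, which leaves out at most $2kW$
positions. Recall also that $v_{l}(i)\leq\hat{v}_{l}$. Under (\ref{condition}),
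Part~1 then implies
\begin{equation} \label{average}
\frac{1}{L}\sum_{l\in\mathcal{L}}|v_{l}(i)-\hat{v}_{l}|
\leq\epsilon+(\bar{v}_{k}-\vr)+2k\gamma R_{v}
\quad\text{for every $k\geq0$,}
\end{equation}
where $\gamma=W/L$. As $W=\gamma L\to\infty$, the left-hand side of
(\ref{condition}) tends to $\beta R_{v}R_{\psi}/(\gamma i)$, which is below
$G_{\epsilon}$ for large $i$. Hence the two inner upper limits in (\ref{limit}) are
bounded by the right-hand side of (\ref{average}). Let $\gamma\to0$, and then
$k\to\infty$ and $\epsilon\to0$.
\end{IEEEproof}

\begin{remark}
By (\ref{condition}) and (\ref{average}), the average in (\ref{limit}) vanishes
along any sequence with $W\to\infty$, $W/L\to0$, and $iW/L\to\infty$. In
particular, the conclusion is the same if $i\to\infty$ is taken first.
\end{remark}

\begin{remark}
For strictly increasing $\psi$, the general criterion in~\cite{Takeuchi12} is that
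$\beta\psi(\vr)$ be the unique global minimizer of
$V(u)=vu-\int\beta\psi(v)dv-\int\varphi(u)du$, where $v=\psi^{-1}(u/\beta)$. This
implies the hypothesis of Theorem~\ref{theorem_general}. Indeed, $U'\leq0$ at the
left end of $\mathcal{D}$ and $U'\geq0$ at the right end, so every global minimizer
of $U$ is stationary and solves $v=\varphi(\beta\psi(v))$. For suitable constants
of integration, $\int\varphi^{-1}(v)dv=vu-\int\varphi(u)du$ at
$u=\varphi^{-1}(v)$, and hence $U(v)=V(\beta\psi(v))$ at all such solutions.
Therefore $\vr$ is the only global minimizer of $U$.
\end{remark}

\section{Conclusions} \label{sec_conclusion}
The inequality $\bIO\leq\bSC$ has been obtained from two Riemann sums built on the
running minimum of a DE iterate. For any load below $\bIO$ and any fixed accuracy,
a coupling width independent of $L$ and $O(L/W)$ iterations suffice. The reverse
inequality between the thresholds is not part of~\cite[Theorem~4]{Takeuchi12} and
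has not been treated here; see~\cite{Yedla14} for a converse for scalar
recursions. The running minimum relies on the total order of the real line, so the
argument does not extend as it stands to vector-valued recursions.

\appendix[Absence of Ties Below the IO Threshold]
Definition~\ref{def_IO} allows $F_{\beta}$ to have several global minimizers. We
show that none of them is smaller than $\sr(\beta)$ when $\beta<\bIO$. Suppose that
$t<\sr(\beta)$ is a global minimizer, so that
$F_{\beta}(t)=F_{\beta}(\sr(\beta))$.

The integral in (\ref{IMMSE}) is holomorphic on the half-plane
$\operatorname{Re}s>0$. Hence $F_{\beta}$ is real analytic, and, being unbounded,
it is not constant on any interval. It follows that $F_{\beta}'(r)<0$ for some
$r\in(t,\sr(\beta))$. Choose $\beta'\in(\beta,\bIO)$ so close to $\beta$ that
$F_{\beta'}'(r)<0$. Since $F_{\beta'}'(1/\sn)>0$, we have $\sr(\beta')>r>t$. On the
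other hand, $C$ is strictly increasing, so every $s>t$ satisfies
\begin{equation*}
F_{\beta'}(s)-F_{\beta'}(t)
=F_{\beta}(s)-F_{\beta}(t)+(\beta'-\beta)\{C(s)-C(t)\}>0.
\end{equation*}
Thus $\sr(\beta')$ does not minimize $F_{\beta'}$, which contradicts
$\beta'<\bIO$.

\end{document}
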